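# Provable error thresholds for colour codes with and without measurement errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error thresholds of topological codes are known mostly from simulations of the associated spin glasses, and the proven values lie far below the simulated ones. For qubit flips and faulty measurements at equal rates, Monte Carlo studies give 3.3% for the toric code and 4.8% for the colour code, and 5.62% has been observed with nonlocal check operators. We prove that the square-octagon colour code tolerates 6.25%. The noise model and the number of measurements per round are the usual ones, but the face checks are replaced by another fixed, periodic generating set of bounded, though large, weight. With depolarizing noise on the qubits the proven rate is 8.8%. For perfect measurements we prove that the optimal threshold of this code lies between 6.25% and 12.65% for qubit flips, and between 9.9% and 23.4% for depolarization. Both upper bounds are below the no-cloning limits.

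## 1. Introduction

Optimal decoding of a topological code is an inference problem, and its posterior distribution is a spin glass on the Nishimori line [1]. Katzgraber and Andrist [2] collect the thresholds obtained by simulating these models. With perfect measurements, the toric code and the colour codes [3] tolerate about 10.9% qubit flips or 18.9% depolarization. When each measurement fails at a rate $q$ equal to the flip rate $p$, the estimates fall to 3.3% for the toric code and 4.8% for the honeycomb colour code. Minimum-weight decoding of the square-octagon colour code gives 3.05% [4].

With faulty measurements, the threshold depends on which generators of the stabilizer group are measured [5, 6]. Lin, Huang and Brown [7] exploited this and found numerically a threshold of 5.62% for the toric code, using nonlocal generators whose weight grows with the system size. Local variants were studied in [8]. We know of no higher value for a two-dimensional toric or colour code with one outcome per generator per round.

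Much less has been proved. Counting paths gives 3.73% for the toric code at $q=0$ and 1.14% at $p=q$ [1]. The bounds for colour codes obtained by counting paths [4] or by projecting onto toric codes [9] are smaller. The available upper bounds for colour codes are the no-cloning values, 14.64% for flips and 25% for depolarization [10].

This paper proves a fault-tolerant threshold of at least $1/16$ with local checks, which exceeds all the numerical values for $p=q$ quoted above. It also narrows from both sides the rigorous range for the thresholds at $q=0$. We use three existing ideas:

- the description of the square-octagon code as a concatenation with the $[[4,2,2]]$ code [11];
- joint decoding of data and syndrome errors [5];
- the comparison of noise with erasures [12].

Section 2 bounds the disordered problem by an Ising model without disorder. Section 3 develops the remaining tools. The thresholds are derived in section 4 and summarized in section 5.

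Throughout, $H$ is the binary entropy in bits and bit vectors are added modulo 2. Codes live on a torus of $L\times L$ unit cells. The positive constants $C,c$ depend only on the code and the noise rates. For $q=0$, the threshold $p_c$ is the supremum of the rates at which the optimal failure probability tends to zero as $L\to\infty$. A decoder can add simulated noise, so success at given rates implies success at lower ones.

## 2. Mapping topological codes onto a clean Ising model

### 2.1. Error chains with flags

For each code below, an error determines a few *chains* $a=(a_e)$, with one bit per edge of a square or honeycomb lattice. Each edge also carries a *flag* $f_e$. We need three properties.

1. Within one chain, the pairs $(f_e,a_e)$ are independent with a common law $P(f,a)$. Different chains may be correlated.
2. Chains and flags are linear in the error. Each flag, and the boundary $\partial a$ at each vertex, is a linear function of nearby check values.
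3. An error with trivial syndrome whose chains are all homologically trivial is a stabilizer.

By property 3, a decoder that knows the syndrome only has to find the parities with which each chain crosses two lines generating the homology of the torus. Define

$$z=2\sum_f\sqrt{P(f,0)P(f,1)} .$$

*Toric code.* The flipped qubits form one chain on the square lattice, without flags. Thus $z=2\sqrt{p(1-p)}$.

*Honeycomb colour code.* The faces of any two colours are the vertices of a honeycomb lattice. Let $a_e$ be the flip parity of the two qubits shared by adjacent faces [9]. The commutator of an error with a logical string of the third colour is a crossing parity of this chain. These strings generate the logical operators [3], so the three chains satisfy property 3. Here $z=[1-(1-2p)^4]^{1/2}$.

*Square-octagon code, qubit flips.* The squares correspond to the edges of a square lattice, and the octagons to its vertices and faces [11]. Orient the edges. Let $f_e$ be the check value of square $e$, and let $a_e$ be the flip parity of the two qubits it shares with the octagon at its tail. The other two qubits have parity $a_e+f_e$, which gives property 2. The dual lattice supplies a second chain.

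The flag and the two chain bits fix the error on a square up to the stabilizer $X^{\otimes4}$. An octagon stabilizer adds a face boundary to one chain and leaves the other unchanged. This gives property 3. The two pair parities are independent bits of mean $\rho=2p(1-p)$, so

$$z=4\rho(1-\rho)=1-(1-2p)^4. \tag{1}$$

*Square-octagon code, depolarization.* Each of $X,Y,Z$ occurs with probability $p/3$. There are two chains for flips and two for phase errors, and the flag consists of both checks of the square. The product of the errors on a pair of qubits is each of $X,Y,Z$ with probability $\beta=[1-(1-4p/3)^2]/4$, and is trivial with probability $\alpha=1-3\beta$. The flag is the product over both pairs.

For a flip chain, $(P(f,0),P(f,1))$ equals $(\alpha^2+\beta^2,\,2\beta^2)$ for $f=I$ and $(2\alpha\beta,\,2\beta^2)$ for $f=Z$. For $f=X,Y$ both entries are $\beta(\alpha+\beta)$. By symmetry all four chains have

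$$z=2\beta\sqrt{2(\alpha^2+\beta^2)}+4\beta\sqrt{\alpha\beta}+4\beta(\alpha+\beta). \tag{2}$$

### 2.2. Comparison with the ferromagnet

Consider a flagged chain on any finite graph. Let $a'$ be an independent sample from the law of $a$ given $f$ and $\partial a$. Write $\langle\cdot\rangle$ for the ferromagnetic Ising model on the vertices of the graph, with $\tanh J=z$.

**Lemma 1.** *The probability that two distinct vertices $u,u'$ are connected in $a+a'$ is at most $\langle\sigma_u\sigma_{u'}\rangle$.*

*Proof.* Let $\mathsf P(f,a)=\prod_eP(f_e,a_e)$, let $\Pi(f,s)$ be the law of $(f,\partial a)$, and let $d$ be the indicator of $\{u,u'\}$. Put

$$N(f,s)=\sum_{\partial a=\partial a'=s}\mathsf P(f,a)\,\mathsf P(f,a')\,\mathbf 1[u\leftrightarrow u'\text{ in }a+a'] .$$

In each edge set connecting $u$ to $u'$, fix a path between them. Exchange $a$ and $a'$ along the path fixed for $a+a'$. This involution preserves $a+a'$ and the weight, and changes $s$ to $s+d$. Hence $N(f,s)=N(f,s+d)\le\min\{\Pi(f,s),\Pi(f,s+d)\}^2$. The probability in question is therefore

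$$\sum_{f,s}\frac{N(f,s)}{\Pi(f,s)}\le\Omega(\Pi),\qquad \Omega(\Pi):=\sum_{f,s}\min\{\Pi(f,s),\Pi(f,s+d)\}.$$

Now set $Q(f,s)=\sum_{\partial a=s}\mathsf P(f,a)^{1/2}$ and $W_d=\sum_{\partial\gamma=d}z^{|\gamma|}$. Summing edge by edge at fixed $\gamma=a+a'$ gives

$$\sum_{f,s}Q(f,s)Q(f,s+d)=W_d,\qquad \sum_{f,s}Q(f,s)^2=W_0 .$$

The same expansion shows how to produce the probability law $\nu=Q^2/W_0$ from a sample $(f,s)$ of $\Pi$. Draw a cycle $\gamma$ with probability $z^{|\gamma|}/W_0$. Replace the flags on $\gamma$ by independent flags of law $2\sqrt{P(f,0)P(f,1)}/z$. Add to $s$ the boundary of a uniformly random subset of $\gamma$.

This random map commutes with $s\mapsto s+d$, and a random map cannot reduce the overlap of two laws. Using $\min\{x^2,y^2\}\le xy$, we obtain

$$\Omega(\Pi)\le\Omega(\nu)\le W_d/W_0=\langle\sigma_u\sigma_{u'}\rangle .$$

The last equality is the high-temperature expansion. ∎

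The exchange step is a form of the switching argument of [13]. It is known that squared syndrome weights lead to a clean Ising model [14]. The random map transfers that fact to the physical noise. Related bounds for nondegenerate classical codes are in [15, 16].

The critical value is $z_c=\sqrt2-1$ on the square lattice and $z_c=1/\sqrt3$ on the honeycomb lattice [17]. For $z<z_c$, the magnetization at the centre of a ball of radius $r$ with plus boundary conditions decays exponentially in $r$ [18]. By Griffiths' inequality, it bounds $\langle\sigma_u\sigma_{u'}\rangle$ when $u$ is the centre and $u'$ is outside the ball.

Suppose the graph agrees with the lattice within distance $r$ of $u$. Summing Lemma 1 over the vertices $u'$ at distance about $r/2$ gives

$$\Pr[\text{the component of $u$ in $a+a'$ has diameter}>r]\le Ce^{-cr}. \tag{3}$$

On the torus, take $r=L/4$ and sum over $u$. Then $a+a'$ is homologically trivial except with probability $Ce^{-cL}$. **Thus $z<z_c$ implies successful decoding with perfect measurements.**

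## 3. Bounding error thresholds without simulations

Draw a grid of spacing $R$ along the periods of the lattice, in general position, with $R$ dividing $L$. It cuts the torus into *cells*, bounded by *sides* that meet at *corners*. We write $a\cdot\ell$ for the parity with which a chain $a$ crosses a curve $\ell$. We may assume $L\ge20R$.

### 3.1. Local estimation of crossing parities

Some syndrome data will be wrong, so we need a decoder in which wrong data have only a local effect. Combining independently decoded boxes is familiar from synchronization problems [19]. The difficulty is to make the boxes agree throughout the range $z<z_c$.

**Lemma 2.** *Let $z<z_c$. There are bits $g_v$ for the corners and $\theta_\ell$ for the sides such that, for each side $\ell$ with ends $v,v'$,*

$$\Pr[\theta_\ell\ne a\cdot\ell+g_v+g_{v'}]\le Ce^{-cR}.$$

*The bit $\theta_\ell$ is computed from $f$ and $\partial a$ within distance $5R$ of $\ell$, and from independent random numbers attached to $\ell,v,v'$. The bit $g_v$ depends on $(f,a)$ within distance $3R$ of $v$ and on the random numbers of $v$.*

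*Proof.* The edges of a box are those with an endpoint in it. Its *data* are the flags of these edges and the values of $\partial a$ at its vertices. Let $B_v$ and $U_v$ be the boxes of half-width $2R$ and $R$ about $v$. Let $B_\ell$ be the box of half-width $4R$ about the midpoint of $\ell$.

Independently, sample $a^v$ from the posterior given the data of $B_v$, and $a^\ell$ from the posterior given the data of $B_\ell$. Extend $a^v$ by zero. Bound (3) applies to these samples, using the graph in which all vertices outside the box are merged.

Put $r=R/20$. A *loop* of a chain $\gamma$ is a connected component that has no boundary and has diameter at most $r$. Let $\omega_x(\gamma)$ be the parity of the number of loops enclosing the point $x$. Call $\gamma$ *sparse* on a region if every component meeting the region is a loop. If $\gamma$ is sparse on a curve $\lambda$ from $x$ to $y$, then

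$$\gamma\cdot\lambda=\omega_x(\gamma)+\omega_y(\gamma). \tag{4}$$

Suppose $\kappa$ is a single loop and both $\gamma$ and $\gamma+\kappa$ are sparse on $U_v$. Choose $y\in U_v$ at distance greater than $3r$ from $\kappa$. Then $\omega_y(\kappa)=0$ and $\omega_y(\gamma+\kappa)=\omega_y(\gamma)$. Applying (4) to the three chains on the segment from $v$ to $y$ gives

$$\omega_v(\gamma+\kappa)=\omega_v(\gamma)+\omega_v(\kappa). \tag{5}$$

Define

$$\Theta(b)=b\cdot\ell+\omega_v(b+a^v)+\omega_{v'}(b+a^{v'}),\qquad \theta_\ell=\Theta(a^\ell),\qquad g_v=\omega_v(a+a^v).$$

We must show that $\Theta(a^\ell)=\Theta(a)$ with high probability.

List the components $\kappa_1,\dots,\kappa_N$ of $a+a^\ell$ in $B_\ell$ that contain an edge of $B_v$ or $B_{v'}$. Use an order determined by $a+a^\ell$. Here $N\le CR^2$. Put $a_j=a+\kappa_1+\dots+\kappa_j$, with $a_j=a_N$ for $j>N$. Since $a_N=a^\ell$ on $B_v\cup B_{v'}$, we have $\Theta(a_N)=\Theta(a^\ell)$.

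Exchanging $a$ and $a^\ell$ on the first $j$ components is an involution that preserves the joint weight and the data of $B_\ell$. Therefore $(a_j,a^v)$ has the same law on $B_v$ as $(a,a^v)$, and likewise for $v'$.

By (3) and a union bound, the following hold except with probability $Ce^{-cR}$: every $\kappa_j$ is a loop, every $a_j+a^v$ is sparse on $U_v$, and every $a_j+a^{v'}$ is sparse on $U_{v'}$. In that case (5) and (4) give, for each $j$,

$$\Theta(a_j)+\Theta(a_{j-1})=\kappa_j\cdot\ell+\omega_v(\kappa_j)+\omega_{v'}(\kappa_j)=0 .\qquad∎$$

### 3.2. Recovering the syndrome from regrouped checks

Let $S_1,\dots,S_m$ be the usual checks centred in a cell, so that $m$ is proportional to $R^2$. For qubit flips we include only the $Z$-type checks. Given an invertible binary matrix $M$, we measure the $m$ *regrouped checks*

$$\prod_jS_j^{M_{ij}},\qquad i=1,\dots,m .$$

They generate the same group. The same $M$ is used in every cell and every round.

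Let $s_t$ be the true syndrome of the cell in round $t$, with $s_0=0$, and let $\Delta_t=s_t+s_{t-1}$. The outcome is $y_t=Ms_t+n_t$, where the bits of $n_t$ are independent and equal 1 with probability $q<1/2$.

The increment $\Delta_t$ is a function of independent, identically distributed local variables. Let $h$ be their entropy per check. Taking single-qubit errors as the variables gives $h=2H(p)$ for flips and $h=H(p)+p\log_23$ for depolarization. For flips on the square-octagon code we use instead the error on each square modulo $X^{\otimes4}$. There are two faces per square, so $h=H_\square/2$, where $H_\square$ is the entropy of that variable.

**Lemma 3.** *Let $h+H(q)<1$. There is a $K$ such that, for all large $R$, some $M$ has the following property. Both $\Delta_t$ and $s_t$ can be estimated from the outcomes of rounds $t-m-K,\dots,t$. The estimates are correct outside an event of probability at most $e^{-cm}$, which depends only on the increments and measurement errors of the cell in those rounds.*

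*Proof.* Choose $0<\eta<1/2$ so small that, with $\delta=(1-2q)\eta/2$,

$$h+\eta+H(q+\delta)+H(\eta)<1. \tag{6}$$

The variables that determine $\Delta_t$ have total entropy $mh+O(R)$. By Hoeffding's inequality, $\Delta_t$ lies in a fixed set $\mathcal A$ of size at most $2^{m(h+\eta)}$, except with probability $e^{-cm}$. Likewise $n_t$ lies in the set $\mathcal N$ of vectors of weight at most $(q+\delta)m$, and $|\mathcal N|\le2^{mH(q+\delta)}$.

Call a sequence $s'_{t-K},\dots,s'_t$ *admissible* if its increments lie in $\mathcal A$ and every $y_\tau+Ms'_\tau$ lies in $\mathcal N$. For $t\le K$, use sequences starting at $s'_0=0$. The decoder picks an admissible sequence and returns its last increment. The true sequence is admissible except with probability $(2K+1)e^{-cm}$.

Write $x_\tau=s'_\tau+s_\tau$. Call $\tau$ *light* if $|Mx_\tau|\le\eta m$, and *heavy* otherwise. Take $M$ uniformly at random among invertible matrices.

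*Sequences with a light time.* Consider the event that, for some $\tau$ in the window and some $D\in\mathcal A\setminus\{\Delta_\tau\}$, the vector $M(D+\Delta_\tau)$ is within distance $\eta m$ of $n_\tau+\mathcal N$. Its probability is at most

$$K\,|\mathcal A|\,|\mathcal N|\,2^{mH(\eta)}/(2^m-1),$$

which is exponentially small by (6).

For an admissible sequence, $Mx_\tau\in n_\tau+\mathcal N$. Outside this event, if $\tau-1$ is light then $x_\tau=x_{\tau-1}$, so $\tau$ is light too. One light time before $t$ therefore makes the last increment correct. This settles $t\le K$, because time 0 is light.

*Sequences that are heavy at all times $t-K,\dots,t-1$.* Condition on the increments, and bound the expected number of such admissible sequences. There are at most $2^m$ choices of $x_{t-K}$. Fix the vectors before time $\tau$, and condition on their images under $M$ and on the earlier measurement errors. There are two cases.

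- The vector $x_\tau$ lies outside the span of the earlier ones. It has at most $|\mathcal A|$ possible values. For each, $Mx_\tau$ is uniform on at least $2^m-2^K$ vectors, so it lies in $n_\tau+\mathcal N$ with probability at most $|\mathcal N|/(2^m-2^K)$.
- The vector $x_\tau$ lies in that span. It has at most $2^K$ possible values, and $Mx_\tau$ is already determined. If $\tau$ is heavy, $|Mx_\tau+n_\tau|$ is a sum of independent bits with mean at least $(q+2\delta)m$. It is at most $(q+\delta)m$ with probability at most $e^{-2\delta^2m}$.

The expected number is thus at most

$$2^m\left(\frac{|\mathcal A|\,|\mathcal N|}{2^m-2^K}+2^Ke^{-2\delta^2m}\right)^{K-1}.$$

For $m>K$ the bracket is at most $2^{K+1}e^{-c_1m}$, with $c_1>0$ independent of $K$. Choose $K$ with $(K-1)c_1>\ln2$. All the exceptional events then have exponentially small total probability on average over $M$, and hence for some fixed $M$. These probabilities are the same for every full window, so one $M$ serves for all $t$.

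It remains to estimate $s_t$. For $t\le m$, add up the increments. For $t>m$, the last $m$ rounds provide the vectors

$$y_\tau+M(\Delta_{\tau+1}+\dots+\Delta_t)=Ms_t+n_\tau .$$

Their bitwise majority equals $Ms_t$ except with probability $me^{-2(1/2-q)^2m}$. A union bound over the increments used finishes the proof. ∎

### 3.3. Comparison with self-dual erasures

For the upper bounds we use the square-octagon code with $q=0$. Let $U$ be the group of errors on one square that its own checks do not detect, modulo its stabilizers. For flips, $U=\mathbb F_2^2$, with the symplectic form given by the parity of the overlap. For depolarization, $U=\mathbb F_2^4$, with the commutation form. After fixing a representative error for each flag, the error on a square is a pair $(f,x)$ with $x\in U$.

With $N$ squares, the octagon stabilizers span a subspace $S\subset S^\perp\subset U^N$. The logical classes form $S^\perp/S$. Its dimension is $2k$, with $k=2$ for flips and $k=4$ for depolarization.

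Let $\mathcal W$ be the channel $\xi\mapsto(f,\xi+x)$ on $U$. An *erasure channel* $\mathcal E$ chooses a random subspace $V\subset U$ and outputs $V$ and the coset $\xi+V$. Call it *self-dual* if $V$ and $V^\perp$ have the same law. Such subspace mixtures are also used in [20].

**Lemma 4.** *Suppose a self-dual $\mathcal E$ satisfies $\chi^2(\pi'\mathcal W\Vert\pi\mathcal W)\le\chi^2(\pi'\mathcal E\Vert\pi\mathcal E)$ for all input laws $\pi',\pi$, with $\pi$ of full support. Then every decoder fails with probability at least $1/4$.*

*Proof.* Send a uniform $\xi\in S^\perp$ through $N$ copies of $\mathcal W$. The output reveals the syndrome of the noise, so a successful decoder recovers $\xi$ modulo $S$.

The $\chi^2$ inequality is equivalent to $\mathcal E$ being less noisy than $\mathcal W$ [21, Theorem 1]. That is, for any variable jointly distributed with the input, the output of $\mathcal E$ carries at least as much information about it. Condition on the other outputs and replace one channel at a time. The conditional entropy of $\xi$ modulo $S$ does not increase.

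After all replacements, let $V$ be the direct sum of the erased subspaces. The entropy is the mean of $g(V)=\dim[((V\cap S^\perp)+S)/S]$. Since

$$((V\cap S^\perp)+S)^\perp=(V^\perp\cap S^\perp)+S,$$

we have $g(V)+g(V^\perp)=2k$, a form of the cleaning lemma [22]. By self-duality the mean is $k$. Fano's inequality gives $k\le1+2kP_{\rm fail}$, so $P_{\rm fail}\ge1/4$. ∎

## 4. Results

### 4.1. Square-octagon code with qubit-flip errors

**Theorem 1.** *The optimal threshold satisfies*

$$0.0625<\frac{1-(2-\sqrt2)^{1/4}}{2}\le p_c\le\frac12\left(1-\sqrt{\frac{1+\sqrt{21}}{10}}\right)<0.1265 .$$

*Proof.* The lower bound is the condition $z<\sqrt2-1$ with $z$ from (1).

For the upper bound put $\mu=1-2p$. If the square check is violated, $x$ is uniform and the output carries no information. Otherwise the joint probability of the flag and $x$ is $A\,\mathbf 1[x=0]+B$, where $A=\mu^2$ and $B=2p^2(1-p)^2=(1-\mu^2)^2/8$. With $v=\pi'-\pi$,

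$$\chi^2(\pi'\mathcal W\Vert\pi\mathcal W)=\sum_x\frac{v_x^2}{\pi_x}\,\varphi(\pi_x),\qquad \varphi(s)=\frac{A^2s}{As+B}.$$

Let $\mathcal E$ take $V=0$ and $V=U$ with probability $w$ each, and each of the three lines with probability $(1-2w)/3$. Each line is its own orthogonal complement, so $\mathcal E$ is self-dual.

The line $\{0,x\}$ gives a $\chi^2$ divergence of at least $4(v_0+v_x)^2$. Because $\sum_xv_x=0$, we have $\sum_{x\neq0}(v_0+v_x)^2=\sum_xv_x^2$. Hence

$$\chi^2(\pi'\mathcal E\Vert\pi\mathcal E)\ge\sum_x\frac{v_x^2}{\pi_x}\left[w+\tfrac43(1-2w)\pi_x\right].$$

As $w$ ranges over $[0,1/2]$, the bracket runs through all straight lines through $(3/8,1/2)$ with slope in $[0,4/3]$. The function $\varphi$ is increasing and concave, with $\varphi(0)=0$. If $\varphi(3/8)\le1/2$, then $\varphi'(3/8)\le4/3$, and the line of that slope lies above $\varphi$. Lemma 4 therefore applies whenever

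$$\varphi(3/8)=\frac{3\mu^4}{1+\mu^2+\mu^4}\le\frac12 ,$$

that is, whenever $\mu^2\le(1+\sqrt{21})/10$. ∎

### 4.2. Square-octagon code with depolarization

**Theorem 2.** *The optimal threshold satisfies $0.099\le p_c\le0.234$.*

*Proof.* At $p=0.099$ we have $\alpha=0.815068$ and $\beta=0.061644$. Equation (2) gives

$$z<0.14252+0.05528+0.21618<\sqrt2-1,$$

which proves the lower bound.

For the upper bound put $b=p/[3(1-p)]$. Classify the 64 error classes on a square by how their four Pauli letters, including $I$, fall into groups of equal letters. The probability of a class is $(1-p)^4$ times its weight below.

| Pattern | Classes | Flag | Weight | Value at $p=0.234$ |
|---|---|---|---|---|
| 4 | 1 | trivial | $A_0=1+3b^4$ | 1.000323 |
| 2+2 | 9 | trivial | $A_1=2b^2+2b^4$ | 0.020953 |
| 1+1+1+1 | 6 | trivial | $A_2=4b^3$ | 0.004223 |
| 3+1 | 12 | nontrivial | $B_1=b+b^3+2b^4$ | 0.103099 |
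| 2+1+1 | 36 | nontrivial | $B_2=b^2+2b^3+b^4$ | 0.012588 |

The contraction coefficient of a channel is the supremum of the ratio of output to input $\chi^2$ divergence. It equals the coefficient for relative entropy, and it is the maximum of the coefficients of the two-input subchannels [23].

For additive noise with law $P$, two inputs differing by $g$ see a flagged mixture of binary symmetric channels. Their coefficient is $\sum F(P(y),P(y+g))$, summed over unordered pairs $\{y,y+g\}$, where $F(s,t)=(s-t)^2/(s+t)$. We apply this to each flag separately.

*Trivial flag.* The group $U$ is the tensor product of the even subsets of the square, modulo complementation, with the four Pauli letters. It is thus the space of binary $2\times2$ matrices, and a matrix of rank $i$ has weight $A_i$. Translation by a matrix of rank one exchanges ranks 1 and 2 in four pairs. Translation by a matrix of rank two does so in three pairs. This flag therefore contributes at most $w_0\,\chi^2(\pi'\Vert\pi)$, where

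$$w_0=(1-p)^4\max\{F(A_0,A_1)+4F(A_1,A_2),\;F(A_0,A_2)+3F(A_1,A_2)\}.$$

*Nontrivial flag $f$.* The four classes of weight $B_1$ are the single-qubit errors with letter $f$. They form a coset of a plane $V_f=V_f^\perp$, and the other twelve classes have weight $B_2$. The channel depends on its input only modulo $V_f$, with noise weights $4B_1,4B_2,4B_2,4B_2$ on the quotient. It contributes at most $w_1$ times the $\chi^2$ divergence of the inputs modulo $V_f$, where

$$w_1=4(1-p)^4F(B_1,B_2).$$

Let $\mathcal E$ take each of the three planes $V_f$ with probability $w_1$, and take $0$ and $U$ with probability $(1-3w_1)/2$ each. It is self-dual, and it satisfies the hypothesis of Lemma 4 if $2w_0+3w_1\le1$. At $p=0.234$ we have $(1-p)^4<0.3443$, the maximum in $w_0$ is below $1.0212$, and $F(B_1,B_2)<0.0709$. Hence $2w_0+3w_1<0.997$. ∎

### 4.3. Codes with measurement errors

The memory starts in a code state and runs for $T$ rounds. In each round the qubits suffer fresh noise and every regrouped check is measured once. Each outcome is wrong with probability $q<1/2$. As usual, one perfect syndrome measurement ends the experiment.

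**Theorem 3.** *For any code and noise of section 2.1, suppose that*

$$z<z_c\qquad\text{and}\qquad h+H(q)<1. \tag{7}$$

*Then there are a cell size $R$ and a matrix $M$, independent of $L$ and $T$, and a polynomial-time decoder that fails with probability at most $CTL^2e^{-cL}$ for all multiples $L$ of $R$.*

*Proof.* It suffices to treat one chain. Let $a_t$ be the chain created in round $t$. Estimate the syndrome increments by Lemma 3. Feed them to the rule of Lemma 2, with fresh random numbers in each round, and call the results $\hat\theta_{\ell,t}$. The bits $g_{v,t}$ are defined from the true data.

Divide time into epochs of $m$ rounds, the last possibly shorter, ending at times $t_1,\dots,t_J=T$. The charge of a cell $\Lambda$ at time $t_j$ is

$$G_{\Lambda,j}=\sum_{t\le t_j}\sum_{\ell\subset\partial\Lambda}a_t\cdot\ell .$$

It is the parity of the number of boundary points of the accumulated chain inside $\Lambda$. By property 2 it is a function of the nearby syndromes $s_{t_j}$, so Lemma 3 provides an estimate $\hat G_{\Lambda,j}$. At $j=0$ and $j=J$ the charge is known exactly.

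For a side $\ell$ with ends $v,v'$, and for a cell $\Lambda$, define the fault bits

$$E_{\ell,j}=\sum_{t_{j-1}<t\le t_j}(\hat\theta_{\ell,t}+a_t\cdot\ell+g_{v,t}+g_{v',t}),\qquad E_{\Lambda,j}=\hat G_{\Lambda,j}+G_{\Lambda,j},$$

where $t_0=0$. The bits $g$ cancel around a cell. The decoder can therefore compute

$$\hat G_{\Lambda,j}+\hat G_{\Lambda,j-1}+\sum_{t_{j-1}<t\le t_j}\sum_{\ell\subset\partial\Lambda}\hat\theta_{\ell,t}=E_{\Lambda,j}+E_{\Lambda,j-1}+\sum_{\ell\subset\partial\Lambda}E_{\ell,j}.$$

The right side is the boundary of $E$, viewed as a chain on the cubic lattice with vertices $(\Lambda,j)$.

By Lemmas 2 and 3, each fault bit vanishes outside an event of probability at most $\varepsilon=Cme^{-cR}$. That event depends only on the noise and random numbers in a bounded number of neighbouring cells and epochs, and the bound does not depend on $R$. So there is a constant $D$, independent of $R$, such that any $n$ fault bits include at least $n/D$ with independent events. All $n$ bits equal 1 with probability at most $\varepsilon^{n/D}$.

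We finish with the path count of [1]. The decoder finds, by matching, a chain $\hat E$ of minimum weight with the same boundary as $E$. Decompose $E+\hat E$ into edge-disjoint simple cycles. By minimality, at least half the edges of each cycle belong to $E$. The probability that some cycle has length at least $L/R$ is thus at most

$$3L^2T\sum_{n\ge L/R}\left(5\cdot2\cdot\varepsilon^{1/(2D)}\right)^n .$$

Fix $R$ so large that the bracket is at most $1/2$.

If all the cycles are shorter than $L/R$, they are contractible. For a closed grid line $\lambda$, the bits $g$ again cancel, and we obtain

$$\sum_ta_t\cdot\lambda=\sum_t\sum_{\ell\subset\lambda}\hat\theta_{\ell,t}+\sum_j\sum_{\ell\subset\lambda}\hat E_{\ell,j}.$$

The decoder has therefore found both crossing parities of the accumulated chain. Together with the final syndrome, these parities for all chains determine the error up to a stabilizer, by property 3. The estimates of Lemmas 2 and 3 are computations of bounded size, and matching takes polynomial time. ∎

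**Corollary.** *With regrouped checks and $p=q$, the square-octagon colour code tolerates qubit flips at rate $1/16$ and depolarization at rate $0.088$. The honeycomb colour code tolerates flips at rate $0.0481$, and the toric code at rate $0.0449$.*

*Proof.* We check (7) in each case.

For flips on the square-octagon code at $p=1/16$, equation (1) gives $z=1695/4096<0.4139<\sqrt2-1$. In units of $2^{-16}$, the eight error classes on a square have probabilities $50626$ (once), $3390$ (four times) and $450$ (three times). Hence

$$H_\square<0.2877+0.8842+0.1481=1.32,\qquad h+H(1/16)<0.66+0.3373<1 .$$

For depolarization at $p=0.088$, equation (2) gives $z<0.375$. Also $H(p)<0.4298$ and $p\log_23<0.1395$, so $h+H(q)<0.9991$.

For the honeycomb code at $p=0.0481$, we have $z^2<0.3328<1/3$. For the toric code at $p=0.0449$, we have $z^2<0.17154<3-2\sqrt2$. In both cases $h+H(q)=3H(p)<0.84$. ∎

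For qubit flips only $Z$-type checks are regrouped. Treating the $X$-type checks in the same way corrects independent phase flips at the same rate simultaneously.

## 5. Summary and conclusions

Table 1 compares the proven bounds with the numerical estimates.

**Table 1.** Error thresholds. In the rows with measurement errors $p=q$, and the proven values use regrouped checks.

| Error source | Code | Numerical estimate | Proven here |
|---|---|---|---|
| Qubit flips | Square-octagon | 10.9% [2] | 6.25% to 12.65% |
| Depolarization | Square-octagon | 18.9% [2] | 9.9% to 23.4% |
| Flips and measurement | Toric | 3.3% [2]; 5.62% with nonlocal checks [7] | at least 4.49% |
| Flips and measurement | Honeycomb colour | 4.8% [2] | at least 4.81% |
| Flips and measurement | Square-octagon | 3.05% [4] | **at least 6.25%** |
| Depolarization and measurement | Square-octagon | – | at least 8.8% |

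Part of the drop in threshold caused by measurement errors thus comes from the choice of generators. It can be recovered without additional measurements and without giving up locality.

The results have two limitations. First, the regrouped checks have bounded weight, but the proof needs large cells, and the phenomenological model assigns the same $q$ to a check of any weight. We make no claim about circuit-level noise or about the fault-tolerant threshold of the ordinary face checks. Second, the intervals for perfect measurements contain the simulated values but do not determine them.

The clean Ising model enters the proofs only through the decay (3). Proving (3) at a higher noise rate would raise the lower bounds of Theorems 1 and 2 and enlarge the region (7).

## References

[1] Dennis E, Kitaev A, Landahl A and Preskill J 2002 *J. Math. Phys.* **43** 4452

[2] Katzgraber H G and Andrist R S 2013 Stability of topologically-protected quantum computing proposals as seen through spin glasses, arXiv:1306.0540

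[3] Bombin H and Martin-Delgado M A 2006 *Phys. Rev. Lett.* **97** 180501

[4] Landahl A J, Anderson J T and Rice P R 2011 arXiv:1108.5738

[5] Fujiwara Y 2014 *Phys. Rev. A* **90** 062304; Ashikhmin A, Lai C-Y and Brun T A 2020 *IEEE J. Sel. Areas Commun.* **38** 449

[6] Campbell E T 2019 *Quantum Sci. Technol.* **4** 025006

[7] Lin Y, Huang S and Brown K R 2023 arXiv:2310.16160

[8] Lin Y, Anand A and Brown K R 2025 arXiv:2511.20576

[9] Delfosse N 2014 *Phys. Rev. A* **89** 012317

[10] Bruß D *et al* 1998 *Phys. Rev. A* **57** 2368; Cerf N J 2000 *Phys. Rev. Lett.* **84** 4497

[11] Criger B and Terhal B 2016 arXiv:1604.04062

[12] Abbe E and Boix-Adserà E 2020 *Ann. Appl. Probab.* **30** 1066; Polyanskiy Y and Wu Y 2018 arXiv:1806.04195

[13] Griffiths R B, Hurst C A and Sherman S 1970 *J. Math. Phys.* **11** 790

[14] Fan R, Bao Y, Altman E and Vishwanath A 2024 *PRX Quantum* **5** 020343; see also Nishimori H 2026 arXiv:2602.22657

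[15] Hązła J, Samorodnitsky A and Sberlo O 2021 On codes decoding a constant fraction of errors on the BSC, *Proc. STOC 2021*

[16] Hassani H, Kudekar S, Mondelli M and Urbanke R 2026 arXiv:2612.21208

[17] Onsager L 1944 *Phys. Rev.* **65** 117; Houtappel R M F 1950 *Physica* **16** 425

[18] Aizenman M, Barsky D J and Fernández R 1987 *J. Stat. Phys.* **47** 343; Duminil-Copin H, Raoufi A and Tassion V 2019 *Ann. Math.* **189** 75

[19] Abbe E, Massoulié L, Montanari A, Sly A and Srivastava N 2018 *Math. Stat. Learn.* **1** 227

[20] The capacity of CSS and stabilizer codes over Pauli channels 2026 arXiv:2612.20408

[21] Makur A and Polyanskiy Y 2018 *IEEE Trans. Inf. Theory* **64** 5704

[22] Bravyi S and Terhal B 2009 *New J. Phys.* **11** 043029

[23] Ordentlich O and Polyanskiy Y 2022 *IEEE Trans. Inf. Theory* **68** 1480
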